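\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Cor}{\operatorname{\mathbf{Cor}}}
\newcommand{\Sm}{\operatorname{\mathbf{Sm}}}
\newcommand{\PST}{{\operatorname{\mathbf{PST}}}}
\newcommand{\HI}{{\operatorname{\mathbf{HI}}}}
\newcommand{\PI}{{\operatorname{\mathbf{PI}}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\CH}{{\operatorname{CH}}}
\newcommand{\Nis}{{\operatorname{Nis}}}
\newcommand{\tr}{{\operatorname{tr}}}
\newcommand{\id}{{\operatorname{Id}}}
\newcommand{\pr}{\operatorname{pr}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
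\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Universal $\CH_0$-triviality and $\P^1$-invariance]
{Universal $\CH_0$-triviality and $\P^1$-invariance \\ without moving cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kai, Otabe and Yamazaki proved that a $\P^1$-invariant Nisnevich sheaf
with transfers has only constant sections on a universally
$\CH_0$-trivial smooth proper variety.
We give a short proof that moves no cycle,
uses no general position argument, and is the same over every field.
Its geometric input is one polynomial substitution and Hensel's lemma.
We also recover their more general statement on finite correspondences.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth proper variety over a field $k$.
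One calls $X$ \textit{universally $\CH_0$-trivial} when
$\deg\colon \CH_0(X_K)\to\Z$ is bijective for all fields $K\supset k$.
Stably rational varieties have this property,
so an invariant that is trivial on all such $X$
is an obstruction to stable rationality.
Triviality was proved by Merkurjev \cite{M} for the unramified part of
a cycle module, by Auel et al.\ \cite{ABBG} for the Brauer group,
by Otabe \cite{O} for mod $p$ unramified cohomology in characteristic $p$,
and by Binda--R\"ulling--Saito \cite{BRS} for reciprocity sheaves.
Kai, Otabe and Yamazaki found a common generalization:

\begin{theorem}[{\cite[Theorem 1.2]{KOY}}]\label{thm:main}
Let $k$ be any field, and $G$ a $\P^1$-invariant Nisnevich sheaf with
transfers over $k$ (see Definition \ref{def:PI}).
If $p\colon X\to\Spec k$ is smooth, proper and universally $\CH_0$-trivial,
then $p^*\colon G(k)\to G(X)$ is bijective.
\end{theorem}

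The source of the difficulty is that a rational equivalence on $X_{k(X)}$
spreads out to a finite correspondence only over a dense open subset of $X$.
In \cite{KOY} this is overcome by a moving lemma for a projective variant
of the Suslin complex. Its proof combines an estimate of the locus of
non-finiteness, a triangulated homotopy, Chow's method of generic
projections, and a norm argument for finite fields.
The theorem is then deduced through Voevodsky's theory of homotopy
invariant sheaves.

The proof given here uses none of these. We leave the cycle where it is,
and show that a dense open subset is enough:

\begin{theorem}[see \S\ref{sec:inj}]\label{thm:inj}
Let $G$ be a $\P^1$-invariant Nisnevich sheaf of abelian groups on smooth
$k$-schemes. If $U$ is smooth and irreducible, and $V\subset U$ is open
and dense, then $G(U)\to G(V)$ is injective.
\end{theorem}

To prove it, we take a section that vanishes on $V$ and translate it,
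in \'etale coordinates, along the curve $(t,t^d,t^{d^2},\dots)$.
Locally on $U$, the result can be extended by zero to a family over $\P^1$.
This family joins the given section at $t=0$ to zero at $t=\infty$.

\begin{remark}
\begin{enumerate}
\item
Theorem \ref{thm:main} has a version for finite correspondences between
smooth proper schemes \cite[Theorem 3.2]{KOY}.
We prove it too (Theorem \ref{thm:general}).
Homotopy invariant sheaves occur in its statement,
and this is the only place where we use Voevodsky's results on them.
\item
The moving lemma \cite[Theorem 3.5]{KOY} is a Zariski local statement
about cycles, which has its own interest.
We neither use nor reprove it.
\end{enumerate}
\end{remark}

Notation is fixed in \S\ref{sec:rem}.
In \S\ref{sec:main} we derive Theorem \ref{thm:main} from
Theorem \ref{thm:inj}, which is proved in \S\ref{sec:inj}.
The version for correspondences is treated in \S\ref{sec:general}.

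We end with the relation to earlier work.
The argument with the diagonal in \S\ref{sec:main} goes back to
Bloch--Srinivas \cite{BS}.
Theorem \ref{thm:inj} is not new as a statement. Injectivity results of
this kind, and the use of excision and of the section at infinity to prove
them, are due to Gabber \cite{Ga} and
Colliot-Th\'el\`ene--Hoobler--Kahn \cite{CTHK};
for recent forms see Ayoub \cite{Ay},
Elmanto--Morrow \cite[Lemma 6.11]{EM} and Maity \cite{Ma}.
That method rests on Gabber's presentation lemma, which is proved by
general position over infinite fields and needs a separate, harder
argument over finite fields \cite{HK}.
We replace it by Lemma \ref{lem:square}, a Nisnevich local form of a
theorem of Panin \cite[Theorem 1.2]{Pa}, whose proof goes through
elementary fibrations and nice triples.
Druzhinin \cite{Dr} had already used henselization to obtain a weak
presentation lemma.
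Translations of affine space appear in \cite[\S 5.2]{KOY},
and the exponents $1,d,d^2,\dots$ come from Nagata's proof of Noether
normalization.
What this note contributes is the reduction of Theorem \ref{thm:main}
to Theorem \ref{thm:inj}, and the explicit proof of Lemma \ref{lem:square}.

\section{Reminders on sheaves and correspondences}\label{sec:rem}

Let $\Sm$ be the category of smooth separated schemes of finite type
over a field $k$. For $U\in\Sm$ and $\epsilon\in\P^1(k)$, we write
$i_\epsilon\colon U\to U\times\P^1$ for the constant section.
A \emph{Nisnevich neighborhood} of $x\in U$ is an \'etale morphism
$T\to U$ in $\Sm$ with a point $\tau\in T$ over $x$ such that $k(\tau)=k(x)$.
Any Nisnevich sheaf $G$ of abelian groups on $\Sm$ has the following
two properties (see \cite[Lecture 12]{MVW}).
\begin{enumerate}[(N1)]
\item
A section of $G$ over $U$ is zero if it vanishes on some Nisnevich
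neighborhood of each point of $U$.
\item
Let $e\colon W\to B$ be an \'etale morphism in $\Sm$, and $E\subset B$ a
closed subscheme with $e^{-1}(E)\cong E$.
Then sections of $G$ over $W$ and over $B\setminus E$ that agree on
$W\setminus e^{-1}(E)$ come from a section over $B$.
\end{enumerate}

The group $\Cor(U,X)$ of finite correspondences consists of the cycles
on $U\times X$ whose components are finite and surjective over a component
of $U$. These are the morphisms of an additive category $\Cor$,
which contains $\Sm$ by means of graphs \cite[Lecture 1]{MVW}.
Presheaves with transfers are the additive presheaves of abelian groups
on $\Cor$; they form a category $\PST$.
If $U$ is irreducible with function field $K$,
then $\alpha\in\Cor(U,X)$ is determined by its generic fiber $\alpha_K$,
which is a zero-cycle on $X_K$.

\section{Proof of the main theorem}\label{sec:main}

\begin{definition}\label{def:PI}
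A presheaf $G$ on $\Sm$ is \emph{$\P^1$-invariant} if
$\pr^*\colon G(U)\to G(U\times\P^1)$ is bijective for every $U\in\Sm$.
We write $\PI_\Nis$ for the category of $\P^1$-invariant Nisnevich sheaves
with transfers.
\end{definition}

For a $\P^1$-invariant presheaf we have $i_0^*=i_\infty^*$,
since both maps are inverse to $\pr^*$.
In this section we admit Theorem \ref{thm:inj}.

\begin{proposition}\label{prop:key}
Let $X\in\Sm$ be proper, and let $U\in\Sm$ be irreducible with function
field $K$. Suppose that $\alpha\in\Cor(U,X)$ satisfies
$\alpha_K=0$ in $\CH_0(X_K)$.
Then $\alpha^*\colon G(X)\to G(U)$ is zero for every $G\in\PI_\Nis$.
\end{proposition}

\begin{proof}
By the usual description of rational equivalence
\cite[Proposition 1.6]{Fu}, there are integral curves
$C_j\subset\P^1_K\times_K X_K$, closed and dominant over $\P^1_K$, whose
fibers at $0$ and $\infty$ satisfy
\[ \alpha_K=\sum_j\bigl([C_j(0)]-[C_j(\infty)]\bigr). \]
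Each $C_j$ is flat over $\P^1_K$, and finite because $X$ is proper.
Hence, for a small enough dense open $V\subset U$, its closure $\Gamma_j$
in $V\times\P^1\times X$ is finite and flat over $V\times\P^1$
\cite[8.10.5, 11.2.6]{EGA}.
Put $h:=\sum_j[\Gamma_j]\in\Cor(V\times\P^1,X)$.
By flatness, $h\circ i_\epsilon$ has generic fiber $\sum_j[C_j(\epsilon)]$,
so that $\alpha|_V=h\circ i_0-h\circ i_\infty$.
For $a\in G(X)$ we get
\[ (\alpha^*a)|_V=(i_0^*-i_\infty^*)(h^*a)=0, \]
and Theorem \ref{thm:inj} gives $\alpha^*a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $\deg\colon\CH_0(X)\to\Z$ is bijective, $X$ is connected and carries a
zero-cycle $z$ of degree one.
Viewed in $\Cor(\Spec k,X)$, it satisfies $p\circ z=\id$,
whence $z^*p^*=\id$.
The generic fiber of $\id_X-z\circ p\in\Cor(X,X)$ has degree zero,
so it vanishes in $\CH_0(X_{k(X)})$ by hypothesis.
Proposition \ref{prop:key} now gives $p^*z^*=\id$.
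\end{proof}

\section{Injectivity}\label{sec:inj}

Transfers play no role in this section.

\begin{lemma}\label{lem:square}
Let $U\in\Sm$ be irreducible, $Z\subsetneq U$ a closed subset,
and $x$ any point of $Z$.
There exist a Nisnevich neighborhood $u\colon T\to U$ of $x$,
a commutative diagram in $\Sm$
\[
\xymatrix{
& T \ar[dl]_{i_0} \ar[d]^{\delta} \ar[dr]^{u} & \\
T\times\P^1 & W \ar[l]^-{e} \ar[r]_-{q} & U,
}
\]
and a closed subscheme $E\subset T\times\P^1$, such that
\begin{enumerate}[\rm (i)]
\item $E$ does not meet $T\times\{\infty\}$;
\item $e$ is \'etale and induces an isomorphism $e^{-1}(E)\cong E$;
\item $q^{-1}(Z)\subset e^{-1}(E)$ as sets.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: translation.}
Shrinking $U$ around $x$, we may assume that $U$ is affine and has an
\'etale morphism $\pi\colon U\to\A^n$.
Since $\dim Z<n$, some nonzero $P\in k[y_1,\dots,y_n]$ vanishes on $\pi(Z)$.
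Fix $d>\deg P$ and define
\[
\varphi\colon U\times\A^1\to\A^n,\qquad
\varphi(a,t):=\pi(a)+(t,t^d,\dots,t^{d^{n-1}}).
\]
A monomial $\prod_j y_j^{m_j}$ pulls back under $\varphi$ to a monic
polynomial in $\sO(U)[t]$ of degree $\sum_j m_jd^{j-1}$.
For the monomials of $P$ these degrees are distinct, because all $m_j<d$.
Thus the leading coefficient of $\varphi^*P$ lies in $k^\times$, and
\[ D:=\{\varphi^*P=0\}\subset U\times\A^1 \]
is finite over $U$. It contains $(x,0)$. Form the Cartesian square
\[
\xymatrix{
Y \ar[r]^{q} \ar[d]_{e} & U \ar[d]^{\pi} \\
U\times\A^1 \ar[r]^-{\varphi} & \A^n.
}
\]
Then $e$ is \'etale, and $q^{-1}(Z)\subset e^{-1}(D)$ by the choice of $P$.
Since $\varphi(a,0)=\pi(a)$, there is a morphism $\delta\colon U\to Y$
with $e\delta=i_0$ and $q\delta=\id_U$.
We regard $Y$ as a $U$-scheme through $e$,
and keep the letters $e,\delta,q$ for the maps induced after a base change.

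\emph{Step 2: Hensel's lemma.}
Let $S:=\Spec\sO^h_{U,x}$.
Being finite over $S$, the scheme $D_S$ is a finite disjoint union of
henselian local schemes \cite[Tag 04GH]{St}.
Let $E$ be the one with closed point $(x,0)$.
The point $\delta(x)$ lies over $(x,0)$ and has the same residue field.
By Hensel's lemma \cite[Tag 04GG]{St}, the \'etale morphism $e$ therefore
has a section $\sigma\colon E\to Y_S$ over $E$ passing through $\delta(x)$.

Now $S$ is the limit of the affine Nisnevich neighborhoods $(T,\tau)$
of $x$, and $E$ and $\sigma$ are finitely presented data,
so they descend to one of them \cite[8.8.2]{EGA}.
We thus have an open and closed subscheme $E\subset D_T$ containing
$(\tau,0)$, and a section $\sigma\colon E\to Y_T$ of $e$ over $E$ with
$\sigma(\tau,0)=\delta(\tau)$.

A section of an \'etale morphism is an open immersion,
so $\sigma(E)$ is an open subscheme of $e^{-1}(D_T)$.
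Choose an open subscheme $W\subset Y_T$ with
\begin{equation}\label{eq:W}
W\cap e^{-1}(D_T)=\sigma(E).
\end{equation}
It contains $\delta(\tau)$. After restricting everything to the open
neighborhood $\delta^{-1}(W)$ of $\tau$ in $T$, we have $\delta(T)\subset W$.
This gives the diagram.
As $E\subset T\times\A^1$ is finite over $T$,
it is closed in $T\times\P^1$ and satisfies (i).
Properties (ii) and (iii) follow from \eqref{eq:W} and the inclusion
$q^{-1}(Z)\subset e^{-1}(D_T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inj}]
Let $s\in G(U)$ vanish on $V$.
Apply Lemma \ref{lem:square} to $Z:=U\setminus V$ and a point $x\in Z$.
By (N1), it suffices to prove $u^*s=0$.
By (iii), the section $q^*s\in G(W)$ vanishes on $W\setminus e^{-1}(E)$.
By (ii) and (N2), there is $\tilde s\in G(T\times\P^1)$
that vanishes outside $E$ and satisfies $e^*\tilde s=q^*s$. Hence
\[
u^*s=\delta^*q^*s=\delta^*e^*\tilde s=i_0^*\tilde s=i_\infty^*\tilde s=0,
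\]
where the last two equalities come from $\P^1$-invariance and (i).
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{The version for correspondences}\label{sec:general}

Let $\HI\subset\PST$ consist of the homotopy invariant presheaves,
that is, those $F$ with $F(U)\cong F(U\times\A^1)$ for all $U\in\Sm$.
Let $\HI_\Nis\subset\HI$ consist of the Nisnevich sheaves.
For $X\in\Sm$, put $\Z_\tr(X):=\Cor(-,X)$, and let $h_0(X)$ be its quotient
by the elements $h\circ i_0-h\circ i_1$ with $h\in\Cor(U\times\A^1,X)$.
By a \emph{function field} we mean $K=k(U)$ for an irreducible $U\in\Sm$,
and $F(K)$ denotes the generic stalk of $F$ on $U$.
We recall three standard facts, all of which are also used in \cite{KOY}.
\begin{enumerate}[(V1)]
\item
The Nisnevich sheafification $F_\Nis$ of $F\in\PST$ has transfers,
and $\PST(F_\Nis,G)=\PST(F,G)$ for every Nisnevich sheaf with transfers $G$
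\cite[Theorem 13.1]{MVW}. Moreover $F_\Nis(K)=F(K)$.
\item
We have $h_0(X)\in\HI$. If $X$ is proper, then $\alpha\mapsto\alpha_K$
induces $h_0(X)(K)\cong\CH_0(X_K)$ \cite[2.19--2.21]{MVW}.
\item
If $F\in\HI$, then $F_\Nis\in\HI_\Nis$ \cite[Theorem 22.3]{MVW}.
If also $F(K)=0$ for all function fields $K$, then $F_\Nis=0$
\cite[11.1, 11.2]{MVW}.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 3.2]{KOY}}]\label{thm:general}
For proper $X,Y\in\Sm$ and $f\in\Cor(X,Y)$, the following are equivalent.
\begin{enumerate}
\item $f_*\colon\CH_0(X_K)\to\CH_0(Y_K)$ is bijective
for all function fields $K$.
\item $f_*\colon h_0(X)_\Nis\to h_0(Y)_\Nis$ is an isomorphism.
\item $f^*\colon F(Y)\to F(X)$ is bijective for all $F\in\HI_\Nis$.
\item $f^*\colon G(Y)\to G(X)$ is bijective for all $G\in\PI_\Nis$.
\end{enumerate}
\end{theorem}

The equivalence of the first three conditions is an older result of
Merkurjev \cite{M} and Kahn \cite{K}. Only that part requires (V3).

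\begin{proof}
Let $G\in\PI_\Nis$. By (V2) and Proposition \ref{prop:key},
every correspondence $h\circ i_0-h\circ i_1$ as above acts as zero on $G(X)$.
With Yoneda's lemma and (V1), this gives
\begin{equation}\label{eq:rep}
G(X)=\PST(h_0(X),G)=\PST(h_0(X)_\Nis,G).
\end{equation}
The same holds for $Y$, compatibly with $f$. Hence (2) implies (4).

Let $F\in\HI_\Nis$ and $s\in F(U\times\P^1)$.
The section $s-\pr^*i_1^*s$ is killed by $i_1^*$,
so it vanishes on both $U\times(\P^1\setminus\{0\})$ and
$U\times(\P^1\setminus\{\infty\})$, and is zero.
Thus $\HI_\Nis\subset\PI_\Nis$, and (4) implies (3).

Both sheaves in (2) lie in $\HI_\Nis$ by (V2) and (V3).
So (3) implies (2), by \eqref{eq:rep} and Yoneda's lemma in $\HI_\Nis$.
Evaluation at $K$ shows that (2) implies (1).
Finally, (1) implies (2) by (V3), applied to the kernel and the cokernel
of $h_0(X)\to h_0(Y)$.
\end{proof}

\end{document}
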